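\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Transformations of arbitrary degree]{Transformation formulas of
arbitrary degree for elliptic hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33D15, 33D67, 33E05}

\begin{abstract}
By means of a contiguous relation we prove a transformation for $n$-fold
elliptic hypergeometric series with bases $q^{1/r_0},\dots,q^{1/r_n}$,
valid whenever $r_0+\dots+r_n\leq 2n+4$. It contains Warnaar's quadratic,
cubic and quartic transformations, continues them to a quintic one, and
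gives a transformation of every degree $r$ in every dimension $n\geq r-4$.
We also obtain a multibasic D$_n$ Jackson sum.
\end{abstract}

\maketitle

\section{Introduction}
Among the identities collected in Gasper and Rahman's book~\cite{GR04} is
a small group in which a series with two bases $q$ and $q^r$ is turned
into a series with the single base $q^r$. For $r=2,3,4$ these are the
quadratic, cubic and quartic transformations, see \cite{GR90}, and we call
$r$ their degree. They look like the first members of an infinite family,
and one would like to know how the family goes on.

After Frenkel and Turaev~\cite{FT97} had introduced elliptic
hypergeometric series, Warnaar proved elliptic versions of the quadratic
and cubic transformations \cite[Thms.~4.2 and 4.3]{W02}. His tool was a
pair of inverse matrices which exists for every $r$. He observed that each
increase of $r$ costs a free parameter, stopped at $r=4$, and posed the
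problem of finding transformations for all $r$ \cite[Sec.~6]{W02}.
The C$_n$ results and conjectures of the same paper have since been
extended and settled \cite{CG06,Rains06,R01,RS03}, but less has happened
for series with mixed bases. Chu and Jia \cite{CJ08,CJ13} transformed
partial sums of quadratic, cubic and quartic single series by iterating
contiguous relations, see also \cite{Maesaka}. Further multibasic single
series, built from indefinite sums, occur in \cite{GS05} and, in the
basic case and with arbitrary degrees, in \cite{XM}. The work closest to
ours is that of Rosengren and Schlosser~\cite{RS20}. Building on
\cite{Schlosser97}, they extended Warnaar's matrices to any dimension and
found multiple \emph{summations} of degree $2$, $3$ and $4$, leaving
transformations for future work.

Our purpose is to prove one transformation that covers all degrees and
in which every summation index may have its own base.
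In section~\ref{secdef} we define the $n$-fold series in question, with
bases $q^{1/r_0},\dots,q^{1/r_n}$, and in section~\ref{seccon} we derive a
contiguous relation for them. This leads in section~\ref{sectr} to our
main result, Theorem~\ref{main}. It implies that for every $r$ and every
$n\geq r-4$ a D$_n$ series of degree $r$, with $2n+4-r$ free parameters,
equals a D$_n$ series in the single base $q^r$. Warnaar's problem thus has
a positive answer once multiple series are admitted. For $n=1$ we recover
his transformations and obtain a quintic one. To our knowledge the
transformations of degree $r\geq 2$ and dimension $n\geq 2$ are new even
for basic series. In section~\ref{secsum} we prove a multibasic extension
of the D$_n$ summations of \cite{RS20}. We end with some open questions.
The main one, which we do not settle, is whether similar formulas exist
for \emph{single} series of degree $r\geq 6$.

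\section{Elliptic hypergeometric series in one and several bases}
\label{secdef}
Fix $0<|p|<1$ and put $E(x)=\prod_{j\geq 0}(1-xp^j)(1-p^{j+1}/x)$, so that
\begin{equation}\label{rev}
E(1/x)=E(px)=-E(x)/x.
\end{equation}
The basic case of each formula below is its limit $p\to 0$.
We suppress $p$ from the notation and write
\[
(a;q)_k=\prod_{j=0}^{k-1}E(aq^j),\qquad
(a_1,\dots,a_m;q)_k=(a_1;q)_k\cdots(a_m;q)_k,
\]
as well as $E(xy^{\pm})=E(xy)E(x/y)$ and $(xy^{\pm};q)_k=(xy,x/y;q)_k$.
As in \cite{W02}, a terminating, balanced, very-well-poised series is
denoted by
\[
{_{m+1}\omega_m}(a;a_4,\dots,a_{m+1};q)=\sum_{j\geq 0}
\frac{E(aq^{2j})}{E(a)}\,
\frac{(a,a_4,\dots,a_{m+1};q)_j}{(q,aq/a_4,\dots,aq/a_{m+1};q)_j}\,q^j,
\]
where $(a_4\cdots a_{m+1})^2=a^{m-3}q^{m-5}$. The elliptic Bailey
transformation \cite{FT97} is needed only to compare our results with
those of \cite{W02}. For $bcdefg=a^3q^{N+2}$ and $\lambda=a^2q/bcd$ it
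reads
\begin{multline}\label{Bailey}
{_{10}\omega_9}(a;b,c,d,e,f,g,q^{-N};q)\\
=\frac{(aq,aq/ef,\lambda q/e,\lambda q/f;q)_N}
{(aq/e,aq/f,\lambda q/ef,\lambda q;q)_N}\,
{_{10}\omega_9}(\lambda;\lambda b/a,\lambda c/a,\lambda d/a,e,f,g,q^{-N};q).
\end{multline}

We now turn to multiple series. Let $n$ and $r_0,\dots,r_n$ be positive
integers with
\[
s:=2n+4-(r_0+\dots+r_n)\geq 0,
\]
let $q_0,\dots,q_n$ be bases such that
\[
q_0^{r_0}=\dots=q_n^{r_n}=q,
\]
and let $x_0,\dots,x_n,u_1,\dots,u_s$ be nonzero parameters. To avoid
vanishing denominators we assume that, for $0\leq i\leq n$,
$1\leq j\leq n$, $1\leq m\leq s$ and $h\in\Z$, none of the numbers
\begin{equation}\label{generic}
q_i^h\ \ (h\neq 0),\qquad x_ix_jq_i^h,\qquad x_iq_i^h/x_j\ \ (i\neq j),
\qquad u_mx_jq^h
\end{equation}
lies in $p^{\Z}$.

Multi-indices $k=(k_0,\dots,k_n)$ have nonnegative integer entries.
We write $|k|=k_0+\dots+k_n$, denote the unit vectors by
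$\eps_0,\dots,\eps_n$ and put $\one=(1,\dots,1)$. To $k$ we attach the
numbers $y_i=y_i(k)=x_iq_i^{k_i}$ and the multiset of $2n+4$ elements
\[
V(k)=\{y_iq_i^h:\ 0\leq i\leq n,\ 0\leq h<r_i\}\cup\{u_1,\dots,u_s\}.
\]
The following observation is used throughout:
\emph{$V(k+\eps_i)$ arises from $V(k)$ by replacing the one element $y_i$
by $qy_i$.} For a nonnegative integer $N$ our balancing condition is
\begin{equation}\label{bal}
q^{N-1}u_1\cdots u_s\prod_{i=0}^n x_i^{r_i}q_i^{\binom{r_i}{2}}=1.
\end{equation}
It says that the elements of $V(k)$ have product $q$ when $|k|=N$.

For further parameters $z=(z_1,\dots,z_n)$ define
\begin{multline}\label{U}
U(k;z)=\prod_{i=0}^n
\frac{\prod_{h=1}^{r_i-1}(x_i^2q_i^h;q_i^2)_{k_i}
\prod_{m=1}^s(u_mx_i;q_i)_{k_i}}
{\prod_{j=1}^n(q_ix_iz_j^{\pm};q_i)_{k_i}}\,
x_i^{-k_i}q_i^{-\binom{k_i}{2}}\\
\times\prod_{0\leq i<j\leq n}\biggl(\,
\prod_{h=0}^{r_j-1}(x_ix_jq_j^h;q_i)_{k_i}
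\prod_{h=0}^{r_i-1}(x_ix_jq_i^{k_i+h};q_j)_{k_j}\biggr).
\end{multline}
The summand of our series is
\[
T(k;z)=\Delta(y_0,\dots,y_n)\,U(k;z),\qquad
\Delta(y_0,\dots,y_n)=\prod_{0\leq i<j\leq n}y_jE(y_iy_j^{\pm}).
\]
We write $T(k;x)$ and $U(k;x)$ when $z=(x_1,\dots,x_n)$.
By \eqref{rev} the function $\Delta$ is antisymmetric. Hence, if
$\Delta_i$ denotes $\Delta$ with the argument $y_i$ left out,
\begin{equation}\label{Delta}
\Delta(y_0,\dots,y_n)=(-1)^i\Delta_i\prod_{h\neq i}y_hE(y_iy_h^{\pm}).
\end{equation}
The product \eqref{U} is best understood through its term ratios.

\begin{lemma}\label{lemU}
We have $U(0;z)=1$ and, for $0\leq i\leq n$ and $y_i=y_i(k)$,
\begin{equation}\label{rec}
U(k+\eps_i;z)=U(k;z)\,
\frac{\prod_{v\in V(k)\setminus\{y_i\}}E(y_iv)}
{y_i\prod_{j=1}^nE(q_iy_iz_j^{\pm})}.
\end{equation}
\end{lemma}

\begin{proof}
When $k_i$ increases by one, the first line of \eqref{U} produces the
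denominator of \eqref{rec} and the factors with $v=y_iq_i^h$ and $v=u_m$.
Now consider the bracket labelled by $i<j$. An increase of $k_j$
multiplies it by $\prod_{h=0}^{r_i-1}E(y_jy_iq_i^h)$. An increase of $k_i$
multiplies it by
\[
(y_ix_j;q_j)_{r_j}\frac{(qy_ix_j;q_j)_{k_j}}{(y_ix_j;q_j)_{k_j}}
=\frac{(y_ix_j;q_j)_{r_j+k_j}}{(y_ix_j;q_j)_{k_j}}
=\prod_{h=0}^{r_j-1}E(y_iy_jq_j^h),
\]
because $q=q_j^{r_j}$. These are the remaining factors of \eqref{rec}.
\end{proof}

\section{A contiguous relation}\label{seccon}
We need two identities for the function $E$. Both follow from the classical
fact that a nonzero function, analytic in $0<|w|<\infty$ and satisfying
$f(pw)=Cw^{-d}f(w)$, has exactly $d$ zeros modulo $p^{\Z}$.
The first is due to Gustafson, see \cite[Sec.~2.1]{RS20}.

\begin{lemma}\label{lemG}
For indeterminates $y_0,\dots,y_n$ and $z_1,\dots,z_{n-1}$,
\[
\sum_{i=0}^n(-1)^i\Delta_i\prod_{j=1}^{n-1}E(y_iz_j^{\pm})=0.
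\]
\end{lemma}

\begin{proof}
By \eqref{rev} and \eqref{Delta} the claim is equivalent to
\[
\prod_{j=1}^{n-1}E(y_0z_j^{\pm})=\sum_{i=1}^n\prod_{j=1}^{n-1}E(y_iz_j^{\pm})
\prod_{h\neq 0,i}\frac{E(y_0y_h^{\pm})}{E(y_iy_h^{\pm})}.
\]
As functions of $y_0$ both sides satisfy
$f(py_0)=f(1/y_0)=y_0^{2-2n}f(y_0)$. They agree at $y_0=y_1,\dots,y_n$,
and hence also at the reciprocals. This gives $2n$ zeros of their
difference.
\end{proof}

The second identity is also an instance of Lagrange interpolation.

\begin{lemma}\label{lemI}
If $y_0\cdots y_nv_1\cdots v_{n+3}=q$, then
\begin{multline}\label{interp}
\prod_{h=0}^nE(qy_hw)\prod_{m=1}^{n+3}E(v_mw)
-\prod_{h=0}^nE(w/y_h)\prod_{m=1}^{n+3}E(qw/v_m)\\
=wE(qw^2)\sum_{i=0}^n\frac{1}{y_i}\prod_{m=1}^{n+3}E(y_iv_m)
\prod_{h\neq i}\frac{E(qy_hw)E(w/y_h)}{E(y_i/y_h)}.
\end{multline}
\end{lemma}

\begin{proof}
The left-hand side is $\prod_vE(vw)-\prod_vE(qw/v)$, where $v$ runs over
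the $2n+4$ numbers $qy_h$ and $v_m$, whose product is $q^{n+2}$.
By \eqref{rev} both sides therefore satisfy
\[
f(pw)=(qw^2)^{-n-2}f(w),\qquad f(1/qw)=-(qw^2)^{-n-2}f(w).
\]
Both sides vanish at the four points with $qw^2\in\{1,p\}$. At $w=y_i$
both equal $\prod_hE(qy_hy_i)\prod_mE(y_iv_m)$, so they also agree at
$w=1/qy_i$. For generic $y_i$ their difference thus has at least $2n+6$
zeros modulo $p^{\Z}$, and is zero.
\end{proof}

We now single out the variable $w=z_n$. For a nonnegative integer $j$ put
\[
F_j(k)=T(k;z)\prod_{v\in V(k+\one)}\frac{(qw/v;q)_j}{(vw;q)_j}
\]
and, for $0\leq i\leq n$,
\begin{multline*}
G_{i,j}(l)=(-1)^i\Delta_i\prod_{h=1}^{n-1}E(y_iz_h^{\pm})\\
\times(-w)^{n+1}q^jE(w^2q^{2j+1})\,U(l;z)\prod_{h=0}^nE(y_hw^{\pm})
\prod_{v\in V(l)}\frac{(qw/v;q)_j}{(vw;q)_{j+1}},
\end{multline*}
where in the last formula $y_h=y_h(l)$. The next result expresses the
step from $j$ to $j+1$ of a sum over a simplex by sums over its $n+1$
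faces. Its proof is a discrete Stokes argument in the spirit of
Zeilberger's closed forms \cite{Z93}. Spiridonov \cite{Spiridonov07} used
difference equations of this kind to evaluate elliptic beta integrals, and
for $n=1$ the method is akin to that of \cite{CJ08,CJ13}.

\begin{proposition}\label{prop}
Assume \eqref{bal}. Whenever the denominators are nonzero,
\[
\sum_{|k|=N}\bigl(F_j(k)-F_{j+1}(k)\bigr)
=\sum_{i=0}^n\ \sum_{\substack{|l|=N+1\\ l_i=0}}G_{i,j}(l).
\]
\end{proposition}

\begin{proof}
By continuity we may take the $y_i$ to be distinct modulo $p^{\Z}$.
We first show that for $|k|=N$,
\begin{equation}\label{local}
F_j(k)-F_{j+1}(k)=-\sum_{i=0}^nG_{i,j}(k+\eps_i).
\end{equation}
Write $V(k)=\{y_0,\dots,y_n,v_1,\dots,v_{n+3}\}$, so that $V(k+\one)$
consists of the $qy_h$ and the $v_m$. Then $F_j(k)-F_{j+1}(k)$ equals
\[
T(k;z)\prod_{v\in V(k+\one)}\frac{(qw/v;q)_j}{(vw;q)_{j+1}}
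\]
times the left-hand side of \eqref{interp} with $w$ replaced by $wq^j$.
By \eqref{bal}, Lemma~\ref{lemI} applies and splits this into $n+1$
terms. In the $i$th term we use, for $h\neq i$,
\[
\frac{(w/y_h;q)_j}{(qy_hw;q)_{j+1}}\,E(y_hwq^{j+1})E(wq^j/y_h)
=E(wy_h^{\pm})\frac{(qw/y_h;q)_j}{(y_hw;q)_{j+1}}.
\]
That term then becomes
\begin{multline*}
wq^jE(w^2q^{2j+1})\prod_{v\in V(k+\eps_i)}\frac{(qw/v;q)_j}{(vw;q)_{j+1}}\\
\times\frac{T(k;z)}{y_i}\prod_{m=1}^{n+3}E(y_iv_m)
\prod_{h\neq i}\frac{E(wy_h^{\pm})}{E(y_i/y_h)}.
\end{multline*}
By \eqref{Delta} and \eqref{rec} the second line equals
\[
(-1)^i\Delta_i\,U(k+\eps_i;z)\prod_{h=1}^nE(q_iy_iz_h^{\pm})
\prod_{h\neq i}y_hE(wy_h^{\pm}).
\]
Since $y_hE(wy_h^{\pm})=-wE(y_hw^{\pm})$, $z_n=w$ and
$y_i(k+\eps_i)=q_iy_i$, the $i$th term is $-G_{i,j}(k+\eps_i)$.
This proves \eqref{local}.

Summing \eqref{local} over $k$ gives $-\sum_i\sum_lG_{i,j}(l)$, the inner
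sum being over $|l|=N+1$ with $l_i\geq 1$. Only the first line in the
definition of $G_{i,j}$ depends on $i$, so $\sum_iG_{i,j}(l)=0$ for every
$l$ by Lemma~\ref{lemG}. Adding these relations for all $l$ with $|l|=N+1$
leaves exactly the terms with $l_i=0$.
\end{proof}

\section{Transformation formulas}\label{sectr}
For $z=(x_1,\dots,x_n)$ all faces but one drop out of
Proposition~\ref{prop}, and the sequence $F_j$ terminates. The outcome is
our main result.

\begin{theorem}\label{main}
Let $r_0+\dots+r_n\leq 2n+4$ and assume \eqref{bal}. Then
\begin{multline}\label{eqmain}
\sum_{|k|=N}T(k;x)=(-x_n)^{n+1}E(qx_n^2)\prod_{j=1}^nE(x_0x_j^{\pm})\\
\times\sum_{\substack{|l|=N+1\\ l_0=0,\ l_n\geq 1}}
\Delta(y_1,\dots,y_n)\,U(l;x)\,
\frac{\prod_{h=1}^nE(y_hx_n^{\pm})}{\prod_{v\in V(l)}E(vx_n)}\\
\times{_{2n+8}\omega_{2n+7}}\bigl(qx_n^2;q,qx_n/V(l);q\bigr).
\end{multline}
Here $y_h=x_hq_h^{l_h}$, and $qx_n/V(l)$ stands for the $2n+4$ parameters
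$qx_n/v$ with $v\in V(l)$.
\end{theorem}

Both sides are $n$-fold sums. On the right $q_0$ is no longer the base of
a summation: it enters only through the numbers $x_0q_0^h$, $0\leq h<r_0$,
which play the same role as $u_1,\dots,u_s$. In particular, when
$r_1=\dots=r_n=1$ the right-hand side has the single base $q$.
The $\omega$ series is balanced because the elements of $V(l)$ have
product $q^2$.

\begin{proof}
Take $w=z_n=x_n$ in Proposition~\ref{prop}. If $1\leq l_n\leq N+1$, one of
the $r_n$ consecutive exponents $l_n,\dots,l_n+r_n-1$ is a multiple of
$r_n$. So $V(l)$ contains an element $v=x_nq^m$ with $1\leq m\leq N+1$,
and $(qx_n/v;q)_j=0$ for $j\geq m$. Hence $G_{i,j}(l)=0$ for $j>N$.
Applied to $l=k+\one$ the same remark shows that $F_{N+1}(k)=0$.
If $l_n=0$, then $G_{i,j}(l)$ contains the factor $E(y_n/w)=E(1)=0$.
Summing Proposition~\ref{prop} over $0\leq j\leq N$ therefore gives
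\begin{equation}\label{multi}
\sum_{|k|=N}T(k;z)=\sum_{i=0}^{n-1}\
\sum_{\substack{|l|=N+1\\ l_i=0,\ l_n\geq 1}}\ \sum_{j\geq 0}G_{i,j}(l).
\end{equation}
Now put $z_i=x_i$ for $1\leq i<n$ as well. By \eqref{generic} no
denominator vanishes. For $1\leq i<n$ and $l_i=0$ the term $G_{i,j}(l)$
contains $E(y_i/z_i)=E(1)=0$, so only $i=0$ is left. Finally,
\[
\frac{G_{0,j}(l)}{G_{0,0}(l)}=\frac{E(x_n^2q^{2j+1})}{E(qx_n^2)}
\prod_{v\in V(l)}\frac{(qx_n/v;q)_j}{(qvx_n;q)_j}\,q^j
\]
is the $j$th term of the $\omega$ series in \eqref{eqmain}, and
$G_{0,0}(l)$ is its coefficient there.
\end{proof}

Equation \eqref{multi} is itself a transformation, with $n$ series on the
right and $n-1$ additional free parameters $z_1,\dots,z_{n-1}$.

We next spell out the case $r_0=r$, $r_1=\dots=r_n=1$, where we rename the
bases $q_0$ and $q$ as $q$ and $q^r$. Keeping $N$ and $x_1,\dots,x_n$
fixed, put
\begin{multline*}
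S_r(x_0;u_1,\dots,u_{n+4-r};q)=\sum_{|k|=N}
\frac{\Delta(x_0q^{k_0},x_1q^{rk_1},\dots,x_nq^{rk_n})}
{\prod_{j=1}^nE(x_0x_j^{\pm})}\\
\times\prod_{1\leq i<j\leq n}(x_ix_j;q^r)_{k_i+k_j}\
\frac{\prod_{h=1}^{r-1}(x_0^2q^h;q^2)_{k_0}\prod_m(u_mx_0;q)_{k_0}}
{\prod_{j=1}^n(qx_0x_j^{\pm};q)_{k_0}}\,x_0^{-k_0}q^{-\binom{k_0}{2}}\\
\times\prod_{i=1}^n
\frac{(x_0x_i;q)_{k_0+rk_i}\prod_m(u_mx_i;q^r)_{k_i}}
{\prod_{j=1}^n(q^rx_ix_j^{\pm};q^r)_{k_i}}\,x_i^{-k_i}q^{-r\binom{k_i}{2}}.
\end{multline*}
This is a series of the type traditionally labelled D$_n$.

\begin{corollary}\label{corDn}
Let $r\geq 1$, $n\geq\max(1,r-4)$ and
\[
q^{r(N-1)+\binom{r}{2}}x_0^rx_1\cdots x_nu_1\cdots u_{n+4-r}=1.
\]
For any ordering $t_0,\dots,t_{n+3}$ of the numbers
$x_0,x_0q,\dots,x_0q^{r-1},u_1,\dots,u_{n+4-r}$,
\[
S_r(x_0;u_1,\dots,u_{n+4-r};q)=S_1(t_0;t_1,\dots,t_{n+3};q^r).
\]
\end{corollary}

\begin{proof}
By \eqref{U}, $S_r$ is the left-hand side of \eqref{eqmain} divided by
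$\prod_jE(x_0x_j^{\pm})$. If $l_0=0$, then $U(l;x)$ is obtained from
$U(0;x)=1$ by steps \eqref{rec} with $i\geq 1$. Hence the right-hand side
of \eqref{eqmain}, divided by the same product, depends on $x_0$, $r$ and
the $u_m$ only through the multiset $\{t_0,\dots,t_{n+3}\}$ and the common
base $q^r$. These data are the same for $S_r$ and $S_1$.
\end{proof}

The series $S_r$ belongs to the $n$-dimensional form of Warnaar's inverse
pair. In \cite[Thm.~3.4]{RS20} take $a(t)=x_0q^t$ and $c_j(t)=\xi_jq^{rt}$,
and for $K,L\in\Z^n$ set $x_j=1/c_j(K_j)$, $k_j=K_j-L_j$ and $k_0=|L|$.
Then the summand of $S_r$ is the matrix entry $g_{KL}$, times a function
of $K$, times a function of $L$ supported on $|L|\geq 0$.
For $r=1$, Corollary~\ref{corDn} is a symmetry of a truncated D$_n$
Jackson sum, which may well follow from the Bailey transformations
of~\cite{R04}.

In the rest of this section $n=1$.

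\begin{corollary}\label{cor1}
Let $s=6-r_0-r_1\geq 0$ and $q_0^{r_0}=q_1^{r_1}=q$. Denote the numbers
\[
bq_0^{-h}\ \ (0\leq h<r_0),\qquad abq_1^{-h}\ \ (1\leq h<r_1),\qquad
a/c_m\ \ (1\leq m\leq s)
\]
by $d_1,\dots,d_5$. If $qd_1\cdots d_5=a^2b^2$, then
\begin{multline}\label{single}
\sum_{k=0}^N\frac{E(aq_0^kq_1^k)E(bq_0^{-k}q_1^k)}{E(a)E(b)}
\prod_{h=1}^{r_0-1}\frac{(aq_0^h/b;q_0^2)_k}{(bq_1q_0^{-h};q_1/q_0)_k}
\prod_{h=1}^{r_1-1}\frac{(q_1^{h-1}/b;q_0/q_1)_k}{(abq_1^{2-h};q_1^2)_k}\\
\times\prod_{m=1}^s\frac{(c_m;q_0)_k}{(aq_1/c_m;q_1)_k}\
\frac{(abq_1^N,q_1^{-N};q_1)_k}{(q_0q_1^{-N}/b,aq_0q_1^N;q_0)_k}\,q_0^k\\
=q_1^N\,\frac{E(aq_1^N)E(bq_1^N)E(abq_1^{2N}/q)}{E(a)E(b)E(abq_1^N/q)}
\prod_{i=1}^5\frac{E(d_i)}{E(d_iq_1^N)}\\
\times{_{10}\omega_9}\Bigl(\frac{qq_1^{-2N}}{ab};q,q_1^{-N},
\frac{qq_1^{-N}d_1}{ab},\dots,\frac{qq_1^{-N}d_5}{ab};q\Bigr).
\end{multline}
\end{corollary}

\begin{proof}
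Let $\tau^2=ab$ and take $x_0=a/\tau$, $x_1=q_1^{-N}/\tau$ and
$u_m=c_m\tau/a$ in Theorem~\ref{main}. Then
$V(0,N)=\{1/\tau,\tau/d_1,\dots,\tau/d_5\}$, so \eqref{bal} holds.
We divide both sides of \eqref{eqmain} by the term $T(0,N)$, dropping the
argument $x$ from the notation.

For the left-hand side put $y=aq_0^k/\tau$ and $Y=q_1^{-k-1}/\tau$, and let
$v$ run over the other four elements of $V(k,N-k-1)$, so that
$yY\prod v=1$. By \eqref{rec} and \eqref{rev},
\begin{align*}
\frac{T(k+1,N-k-1)}{T(k,N-k)}
&=\frac{\Delta(q_0y,Y)}{\Delta(y,q_1Y)}\,\frac{Y}{y}\,
\frac{E(q_1Yx_1^{\pm})}{E(q_0yx_1^{\pm})}\prod_v\frac{E(yv)}{E(Yv)}\\
&=q_0\,\frac{E(q_0y/Y)E(1/q_0yY)}{E(y/q_1Y)E(1/q_1yY)}\,
\frac{E(x_1^{\pm}/q_1Y)}{E(q_0yx_1^{\pm})}\prod_v\frac{E(yv)}{E(1/Yv)}.
\end{align*}
The elements $v$ are $yq_0^h$, $Yq_1^h$ and $u_m$, and this is the term
ratio of the sum in \eqref{single}.

On the right-hand side only $l=(0,N+1)$ occurs, and $V(l)$ consists of
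$q/\tau$ and the $\tau/d_i$. By \eqref{rec} the coefficient of the
$\omega$ series, divided by $T(0,N)$, is
\[
x_1^2\tau^2\,\frac{E(qx_1^2)}{E(qx_1/\tau)}\,
\frac{E(x_0x_1^{\pm})}{E(x_0\tau^{\pm})}
\prod_{i=1}^5\frac{E(1/d_i)}{E(q_1^{-N}/d_i)}.
\]
By \eqref{rev} this is the coefficient in \eqref{single}.
\end{proof}

For $r_1=1$ the $N$-dependent factor in the summand of \eqref{single} is
that of the matrix $f^{-1}$ in \cite[Eq.~(3.5)]{W02}, and the result can be
written as follows.

\begin{corollary}\label{corr}
For $1\leq r\leq 5$ and $c_1\cdots c_{5-r}=a^{3-r}b^{r-2}q^{r(3-r)/2}$,
\begin{multline}\label{degr}
\sum_{k=0}^N\frac{E(aq^{(r+1)k})}{E(a)}\,
\frac{\prod_{h=1}^{r-1}(aq^h/b;q^2)_k}{(b;q)_{(r-1)k}}
\prod_{m=1}^{5-r}\frac{(c_m;q)_k}{(aq^r/c_m;q^r)_k}\\
\times\frac{(abq^{rN},q^{-rN};q^r)_k}{(q^{1-rN}/b,aq^{rN+1};q)_k}\,q^k
=\frac{(aq;q)_{rN}(q^r;q^r)_N}{(b;q)_{rN}(ab;q^r)_N}
\prod_{m=1}^{5-r}\frac{(bc_m;q^r)_N}{(aq^r/c_m;q^r)_N}\\
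\times\sum_{j=0}^N\frac{E(abq^{r(2j-1)})}{E(abq^{-r})}\,
\frac{(abq^{-r};q^r)_j(bq^{1-r};q)_{rj}}{(q^r;q^r)_j(a;q)_{rj}}
\prod_{m=1}^{5-r}\frac{(a/c_m;q^r)_j}{(bc_m;q^r)_j}\,q^{rj}.
\end{multline}
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor1} with $(r_0,r_1)=(r,1)$ and the bases
$(q_0,q_1,q)$ replaced by $(q,Q,Q)$, where $Q=q^r$. The left-hand sides of
\eqref{single} and \eqref{degr} then agree. By \eqref{rev} and
$Qd_1\cdots d_5=a^2b^2$, the terms $t_j$ of the ${_{10}\omega_9}$ satisfy
\begin{gather*}
t_N=Q^{-N}\frac{E(abQ^{N-1})}{E(abQ^{2N-1})}\,\frac{(Q;Q)_N}{(ab;Q)_N}
\prod_{i=1}^5\frac{(ab/d_i;Q)_N}{(d_i;Q)_N},\\
\frac{t_{N-j}}{t_N}=\frac{E(abQ^{2j-1})}{E(ab/Q)}\,
\frac{(ab/Q,d_1,\dots,d_5;Q)_j}{(Q,ab/d_1,\dots,ab/d_5;Q)_j}\,Q^j.
\end{gather*}
Inserting the values of the $d_i$ gives the right-hand side of
\eqref{degr}.
\end{proof}

For $r=4$ we have $c_1=b^2/aq^2$, and \eqref{degr} is the quartic
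transformation of \cite[Sec.~6]{W02}. To recognize the quadratic and cubic
ones, note that the sum over $j$ is
${_{10}\omega_9}(ab/Q;d_3,d_4,d_5,d_1,d_2,abQ^N,Q^{-N};Q)$, cut off at
$j=N$. By \eqref{Bailey}, in which $\lambda=d_1d_2$, both sides of
\eqref{degr} equal
\begin{multline*}
\frac{E(aQ^N)E(bQ^N)}{E(a)E(b)}\,\frac{(ab/d_1d_2;Q)_N}{(Qd_1d_2;Q)_N}
\prod_{i=3}^5\frac{(ab/d_i;Q)_N}{(Qd_i;Q)_N}\\
\times{_{10}\omega_9}\Bigl(d_1d_2;d_1,d_2,\frac{ab}{d_3d_4},
\frac{ab}{d_3d_5},\frac{ab}{d_4d_5},abQ^N,Q^{-N};Q\Bigr).
\end{multline*}
Take $d_1=a/c_1$ and $d_2=a/c_2$. The choices $r=2$,
$(c_1,c_2,c_3)=(a/c,c/d,dq)$ and $r=3$, $(c_1,c_2)=(b/c,c)$ now give
\cite[Thms.~4.2 and 4.3]{W02}, in the parametrizations used in their
proofs.

For $r=5$ the product of the $c_m$ is empty, so that $b^3=a^2q^5$.
Putting $a=c^3q^2$ and $b=c^2q^3$ yields a quintic transformation, which we
have not found in the literature.

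\begin{corollary}
For $c$ an indeterminate,
\begin{multline*}
\sum_{k=0}^N\frac{E(c^3q^{6k+2})}{E(c^3q^2)}\,
\frac{(c,cq^2;q)_{2k}}{(c^2q^3;q)_{4k}}\,
\frac{(c^5q^{5N+5},q^{-5N};q^5)_k}{(q^{-5N-2}/c^2,c^3q^{5N+3};q)_k}\,q^k\\
=\frac{(c^3q^3;q)_{5N}(q^5;q^5)_N}{(c^2q^3;q)_{5N}(c^5q^5;q^5)_N}
\sum_{j=0}^N\frac{E(c^5q^{10j})}{E(c^5)}\,
\frac{(c^5;q^5)_j(c^2/q;q)_{5j}}{(q^5;q^5)_j(c^3q^2;q)_{5j}}\,q^{5j}.
\end{multline*}
\end{corollary}

For $(r_0,r_1)=(1,2)$ and $(1,3)$ the left-hand side of \eqref{single} is
that of \cite[Thms.~4.7 and 4.9]{W02}. The case $(1,4)$ transforms the
quartic companion series, for which \cite[Sec.~6]{W02} has only a
summation; compare \cite{CJ13}. The cases $(1,5)$ and $(2,3)$ give a
quintic companion and a transformation for series with bases $q^2$ and
$q^3$.

\section{A multibasic D$_n$ Jackson sum}\label{secsum}
If $s\geq n$, the parameters $u_1,\dots,u_n$ can be used to confine the sum
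to a box, and then the last face disappears from Proposition~\ref{prop}
too. In this section we exempt the numbers $u_jx_jq^h$, $1\leq j\leq n$,
from assumption \eqref{generic}.

\begin{theorem}\label{thmsum}
Let $r_0+\dots+r_n\leq n+4$, let $\kappa=(0,N_1,\dots,N_n)$ be a
multi-index and put $N=|\kappa|$. Assume \eqref{bal} and
$u_i=q_i^{-N_i}/x_i$ for $1\leq i\leq n$. If $r_i$ divides $N_i$ for all
$i\geq 1$, then
\[
\sum_{|k|=N}T(k;x)=T(\kappa;x)\prod_{i=1}^n\ \prod_{v\in V(\kappa+\one)}
\frac{(qx_i/v;q)_{N_i/r_i}}{(vx_i;q)_{N_i/r_i}}.
\]
Otherwise the sum is zero.
\end{theorem}

For $r_1=\dots=r_n=1$, read in reverse order, these are the D$_n$ Jackson
sum of \cite{R04} and the quadratic, cubic and quartic D$_n$ sums of
\cite[Sec.~4.3]{RS20}. For $n=1$, $r_0=1$ and $r_1=2,3,4$ they are
\cite[Cors.~4.11 and 4.15]{W02} and the quartic sum of
\cite[Sec.~6]{W02}. The cases with $n\geq 2$ and some $r_i>1$, $i\geq 1$,
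appear to be new.

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. By
Lemma~\ref{lemU}, relabelling the indices $1,\dots,n$ changes both sides by
the same sign, so we may assume $N_n>0$. The factors
$(u_ix_i;q_i)_{k_i}$ in \eqref{U} show that $U(k;x)=0$ as soon as
$k_i>N_i$ for some $i\geq 1$.

Apply Proposition~\ref{prop} with $z=(x_1,\dots,x_n)$ and $j=0$. The only
denominator not covered by \eqref{generic} is
$E(u_nx_n)=E(q_n^{-N_n})$, which is nonzero. The terms with $i\geq 1$
vanish as in the proof of Theorem~\ref{main}. Those with $i=0$ vanish
because $l_0=0$ and $|l|=N+1$ force $l_h>N_h$ for some $h\geq 1$. Hence
\[
\sum_{|k|=N}T(k;x)=\sum_{|k|=N}T(k;x)P(k),\qquad
P(k)=\prod_{v\in V(k+\one)}\frac{E(qx_n/v)}{E(vx_n)}.
\]
If $k_n<r_n$, then $qx_n\in V(k+\one)$ and $P(k)=0$. In particular the sum
is zero when $N_n<r_n$, as claimed.

Let $N_n\geq r_n$, and mark by a tilde the result of replacing
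$(x_n,N_n,N)$ by $(qx_n,N_n-r_n,N-r_n)$. The hypotheses are preserved.
For $k_n\geq r_n$ and $\tilde k=k-r_n\eps_n$ we have
$\tilde y_i(\tilde k)=y_i(k)$ and $\tilde V(\tilde k)=V(k)$.
Passing from $k$ to $k+\eps_i$ multiplies the element $q_iy_i$ of
$V(k+\one)$ by $q$, so that by \eqref{rev}
\[
P(k+\eps_i)=P(k)\,\frac{E(q_iy_ix_n^{\pm})}{q\,E(q_iy_i(qx_n)^{\pm})}.
\]
Comparing with \eqref{rec}, we see that $q^{|k|}U(k;x)P(k)$ and
$\tilde U(\tilde k;\tilde x)$ satisfy the same recursions for
$k_n\geq r_n$. Since $\tilde U(0;\tilde x)=1$, there is a constant $C$ with
\[
T(k;x)P(k)=C\,\tilde T(\tilde k;\tilde x)\qquad(|k|=N,\ k_n\geq r_n).
\]
By induction the sum is thus zero unless $r_i$ divides $N_i$ for all
$i\geq 1$. In the latter case it equals
$C\,\tilde T(\tilde\kappa;\tilde x)=T(\kappa;x)P(\kappa)$ times
\[
\prod_{v\in V(\kappa+\one)}\Biggl(
\frac{(q^2x_n/v;q)_{N_n/r_n-1}}{(qvx_n;q)_{N_n/r_n-1}}
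\prod_{i=1}^{n-1}\frac{(qx_i/v;q)_{N_i/r_i}}{(vx_i;q)_{N_i/r_i}}\Biggr),
\]
and this is the asserted product.
\end{proof}

\section{Discussion}
Theorem~\ref{main} accounts for the loss of parameters noticed in
\cite{W02}. The multiset $V(k)$ has $2n+4$ elements, and a summation with
base $q^{1/r}$ ties $r$ of them into a geometric progression. In one
dimension the supply runs out at $r=5$, and each further dimension raises
the attainable degree by one. The summations of section~\ref{secsum} use up
$n$ more elements to terminate the series, which is why they stop at
degree $4$ in every dimension, whereas the transformations do not.

For $r\geq 6$ our transformations involve at least $r-4$ summations.
We do not know whether \eqref{degr} has an analogue for single series in
these degrees. The count just given shows only that the present
construction does not supply one. A proof of non-existence would first
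require a definition that excludes the identities obtained from indefinite
sums by summation by parts, as in \cite{GS05,XM}.

It would also be of interest to treat the quadratic A$_n$ sums of
\cite{RS20} in the same way, and to find transformations of arbitrary
degree for the series indexed by partitions in \cite[Sec.~6]{W02}.
For the latter we know of no substitute for Proposition~\ref{prop}.

\begin{thebibliography}{99}

\bibitem{CJ08}
W. Chu and C. Jia, \emph{Abel's method on summation by parts and theta
hypergeometric series}, J. Combin. Theory Ser. A \textbf{115} (2008),
815--844.

\bibitem{CJ13}
W. Chu and C. Jia, \emph{Quartic theta hypergeometric series},
Ramanujan J. \textbf{32} (2013), 23--81.

\bibitem{CG06}
H. Coskun and R. A. Gustafson, \emph{Well-poised Macdonald functions
$W_\lambda$ and Jackson coefficients $\omega_\lambda$ on $BC_n$},
Contemp. Math. \textbf{417} (2006), 127--155.

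\bibitem{FT97}
I. B. Frenkel and V. G. Turaev, \emph{Elliptic solutions of the
Yang--Baxter equation and modular hypergeometric functions}, in: The
Arnold--Gelfand Mathematical Seminars, Birkh\"auser, Boston, 1997,
171--204.

\bibitem{GR90}
G. Gasper and M. Rahman, \emph{An indefinite bibasic summation formula and
some quadratic, cubic and quartic summation and transformation formulas},
Canad. J. Math. \textbf{42} (1990), 1--27.

\bibitem{GR04}
G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed.,
Cambridge University Press, Cambridge, 2004.

\bibitem{GS05}
G. Gasper and M. Schlosser, \emph{Summation, transformation, and expansion
formulas for multibasic theta hypergeometric series}, arXiv:math/0505215.

\bibitem{Maesaka}
T. Maesaka, \emph{Contiguous relations for elliptic analogues of partial
sums of very-well-poised ${}_8\psi_8$ series}, arXiv:2611.29300.

\bibitem{Rains06}
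E. M. Rains, \emph{$BC_n$-symmetric abelian functions}, Duke Math. J.
\textbf{135} (2006), 99--180.

\bibitem{R01}
H. Rosengren, \emph{A proof of a multivariable elliptic summation formula
conjectured by Warnaar}, Contemp. Math. \textbf{291} (2001), 193--202.

\bibitem{R04}
H. Rosengren, \emph{Elliptic hypergeometric series on root systems},
Adv. Math. \textbf{181} (2004), 417--447.

\bibitem{RS03}
H. Rosengren and M. Schlosser, \emph{Summations and transformations for
multiple basic and elliptic hypergeometric series by determinant
evaluations}, Indag. Math. \textbf{14} (2003), 481--513.

\bibitem{RS20}
H. Rosengren and M. J. Schlosser, \emph{Multidimensional matrix inversions
and elliptic hypergeometric series on root systems}, SIGMA \textbf{16}
(2020), 088, 21 pp.

\bibitem{Schlosser97}
M. Schlosser, \emph{Multidimensional matrix inversions and $A_r$ and $D_r$
basic hypergeometric series}, Ramanujan J. \textbf{1} (1997), 243--274.

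\bibitem{Spiridonov07}
V. P. Spiridonov, \emph{Short proofs of the elliptic beta integrals},
Ramanujan J. \textbf{13} (2007), 265--283.

\bibitem{W02}
S. O. Warnaar, \emph{Summation and transformation formulas for elliptic
hypergeometric series}, Constr. Approx. \textbf{18} (2002), 479--502;
arXiv:math/0001006.

\bibitem{XM}
J. Xu and X. Ma, \emph{General $q$-series transformations based on Abel's
lemma on summation by parts and their applications}, arXiv:2307.07968.

\bibitem{Z93}
D. Zeilberger, \emph{Closed form (pun intended!)}, Contemp. Math.
\textbf{143} (1993), 579--607.

\end{thebibliography}

\end{document}
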